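# Optimal nuclei and the coercive field of the 3D random-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the coercive field $H_c$ of the continuum random-field Ising model in 3D at weak disorder $\Delta$, as a function of the sample volume $V$. We prove that, up to an error of order $[\Delta\log(1/\Delta)]^{1/2}$, $H_c$ is a fixed function of $\Delta\log V$. This function inverts the least action of a random-field configuration that reverses the whole sample, with no assumption on its symmetry. For large samples we obtain $H_c\simeq 16\pi/(81\,\Delta\log V)$. Near the spinodal we show that the dimensionally reduced instanton is globally optimal, which gives the law in closed form. At fixed $\Delta\log V$ the reversal is a single avalanche.

---

A metastable phase driven at low temperature fails where the disorder makes it weakest. Larger samples contain weaker spots, so the field at which it fails depends on their size. The standard setting for this problem is the random-field Ising model (RFIM), whose magnetization reverses through avalanches as the external field $H$ is raised [1].

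For the continuum RFIM, Müller and Silva [2] searched for the most probable spherical configurations of the random field (instantons) that trigger an avalanche. They found numerically that for $H>0.173$ the instanton bubble is not confined by surface tension. In this range they estimated that $H_c$ falls linearly in $\Delta\log V$ below the spinodal field. At lower fields the typical bubbles are confined, and the rarer ones that reverse the sample were left undetermined.

On the lattice, the size dependence of $H_c$ has been related to bootstrap percolation [3]. Nandi, Biroli and Tarjus [4] described it near the depinning threshold, taking droplets of radius $r$ to have density $\exp(-cr^3)$. Ding, Yang and Zhuang [5] proved the weak-disorder limit of the switching field on the infinite lattice. In this Letter we prove the size dependence in the continuum model, from the spinodal down to fields of order $[\Delta\log(1/\Delta)]^{1/2}$.

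The picture behind the result is simple. In the units of [2], a spherical wall of radius $r$ feels an inward pressure $4/(3r)$ and an outward pressure $2(H+h)$, where $h$ is the random field. Without thermal activation, a bubble has to be pushed through *every* radius up to $2/(3H)$. This requires a random field of at least
$$k_0(r)=\Big(\frac{2}{3r}-H\Big)_+,\qquad \frac12\int k_0^2=\frac{16\pi}{81H}.$$
The cost is proportional to the radius of the bubble, as it is for static bubbles [6]. Such a field first appears in the sample when its cost equals $\Delta\log V$. To turn this picture into a proof, we must show that no other shape is cheaper, that distinct bubbles do not cooperate, and that pinning does not stop the wall.

We consider the extrema of the Landau-Ginzburg free energy on a cubic torus of volume $V$. They satisfy
$$\mathcal F(\Psi)\equiv-\tfrac12\nabla^2\Psi+g(\Psi)=H+h,\qquad g(\Psi)=\Psi^3-\Psi, \tag{1}$$
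where $h$ is Gaussian with $\langle h(x)h(x')\rangle=\Delta\,\delta(x-x')$. The roots of $g=H$ are $\Psi_-<\Psi_0<\Psi_+$, and the lower two merge at $H_{\rm sp}=2/(3\sqrt3)$.

Let $K=(1-\frac12\nabla^2)^{-1}$. Its kernel $e^{-\sqrt2r}/(2\pi r)$ has $L^2$ norm below one. The field $Z=Kh$ is continuous, so (1) is an ordinary elliptic equation for $\Psi-Z$. Since relaxation preserves the order of configurations [1], the rising branch of the hysteresis loop is the smallest solution $\Psi_H$ of (1). We write $M(H)$ for its spatial average and set $H_c=\inf\{H:M(H)\ge0\}$.

A *supersolution* for a field $f$ is a continuous $U$ with $\mathcal F(U)\ge f$ in the sense of distributions. It is a configuration that the dynamics cannot pass. We call a compactly supported $k\ge0$ in $L^2(\mathbb R^3)$ a *nucleus* at $H>0$ if every bounded supersolution for $H+k$ satisfies $U\ge1$ on all of $\mathbb R^3$. With $\|\cdot\|$ the $L^2$ norm, define
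$$
\begin{aligned}
A(H)&=\inf\{\tfrac12\|k\|^2: k\text{ is a nucleus at }H\},\\
\mathcal H(s)&=\inf\{H>0:\text{some nucleus at }H\text{ has }\tfrac12\|k\|^2\le s\}.
\end{aligned}\tag{2}
$$
Our results are the following. Throughout, $c$ and $C$ denote positive absolute constants.

**(I)** Let $\Delta$ be small and $\Delta^{-15}\le V\le\exp(\Delta^{-2})$. Put $s=\Delta\log V$ and $\delta=C_0[\Delta\log(1/\Delta)]^{1/2}$, where $C_0$ is an absolute constant. With probability at least $1-C\Delta$,
$$|H_c-\mathcal H(s)|\le C\delta, \tag{3}$$
and
$$
\begin{aligned}
M(H)&\le\Psi_-(H)+C\sqrt\delta &&\text{for }0<H\le\mathcal H(s)-11\delta,\\
M(H)&\ge\Psi_+(H)-C\delta &&\text{for }\mathcal H(s)+22\delta\le H\le1 .
\end{aligned}\tag{4}
$$

**(II)** Let $\Delta\to0$ with $s$ in a compact subset of $(0,\infty)$. With probability tending to one, $M$ jumps at $H_c$ from $\Psi_-(H_c)+o(1)$ to $\Psi_+(H_c)+o(1)$.

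**(III)** As $H\to0$,
$$A(H)=\frac{16\pi}{81H}+O\big(H^{-1/2}\log(1/H)\big). \tag{5}$$

**(IV)** Put $a=-\Psi_-(H)$ and $m=\sqrt{6a^2-2}$. For $1/3\le H<H_{\rm sp}$,
$$A(H)=A_0(H)\equiv\frac{4\pi}{3}\Big[m-3H\,\operatorname{artanh}\frac{m}{2a}\Big]. \tag{6}$$
The inequality $A\ge A_0$ holds for all $\sqrt6/9\le H<H_{\rm sp}$.

From (I) and (III) we obtain, in probability,
$$H_c=\frac{16\pi/81+o(1)}{\Delta\log V}\qquad\text{for}\quad \Delta^{-1}\ll\log V\ll\frac{\Delta^{-3/2}}{\sqrt{\log(1/\Delta)}} . \tag{7}$$
For $s\le A_0(1/3)\approx0.515$, the field $\mathcal H(s)$ is the root of $A_0(H)=s$. Expanding (6) gives $A_0\simeq\frac{16\pi}{5}3^{5/8}(H_{\rm sp}-H)^{5/4}$. Hence $H_{\rm sp}-H_c\simeq0.091\,(\Delta\log V)^{4/5}$ for $\delta^{5/4}\ll s\ll1$, in place of the linear estimate of [2]. The quantity $A_0/\Delta$ is the action of the instanton found in [2]. The new content of (IV) is that this instanton reverses the sample and that no cheaper field does.

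We begin with the comparison tools, using three standard facts [7]. The minimum of supersolutions is a supersolution. Between a strict subsolution and a supersolution above it there is a smallest solution, which is stable, i.e., has a nonnegative Hessian. Finally, a continuous family of strict subsolutions that starts below a supersolution stays below it, provided it remains strictly below at the boundary or at infinity. We call this last argument *sweeping*.

We also use the Keller-Osserman bound [8]. In a ball $B(y,\rho)$ with a constant field $f$,
$$
\begin{aligned}
U(y)&\ge\Psi_-(f)-2/\rho&&\text{for supersolutions, }0\le f\le H_{\rm sp},\\
U(y)&\le\Psi_+(f)+2/\rho&&\text{for subsolutions, }f\ge0 .
\end{aligned}\tag{8}
$$
It follows by comparison with $\Psi_\mp\mp b$, where $b=2\rho/(\rho^2-|x-y|^2)$ obeys $\frac12\nabla^2b\le b^3$.

**(A) Weak noise acts as a shift of $H$.** *If $U$ is a supersolution for $f$ and $|\zeta|\le\eta$, then $U+\zeta+\eta$ is a supersolution for $f+(1-\frac12\nabla^2)\zeta-3\eta$.*

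Indeed, $\zeta+\eta\ge0$ and the cube is increasing, so $\mathcal F(U+\zeta+\eta)\ge\mathcal F(U)+(1-\frac12\nabla^2)\zeta-2\zeta-\eta$.

Next, let $0\le H\le1$, $0<\epsilon\le1/10$ and $\rho=C_1/\epsilon$, with $C_1$ large. Let $U$ be a supersolution for $H+\epsilon$ in an open set. Call $y$ *deep* if $B(y,4\rho)$ lies in this set, and *reversed* if $U\ge\Psi_+(H)$ on $B(y,\rho)$. The following is a quantitative form of bistable invasion [9].

**(B) Large droplets spread.** *A deep point $y$ is reversed if $U\ge t$ on $B(y,2\rho)$ for some $t\in[-2,1]$ such that $g\le H+\epsilon/2$ on $[t,\Psi_+(H)]$. The choice $t=0$ is always allowed. Every point joined to a reversed point by a path of deep points is reversed.*

For the first claim, take a cutoff $\omega$ equal to one on $B(y,\rho)$ and supported in $B(y,3\rho/2)$. Sweep with $t-\eta+\theta(\Psi_+-t)\omega$, for $0\le\theta\le1$ and small $\eta>0$. These functions have $\mathcal F\le H+\epsilon/2+C\eta+C\rho^{-2}<H+\epsilon$. Then let $\eta\to0$.

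For the second claim, write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $q=\tanh(r_0-\langle x\rangle)$. Then
$$\mathcal F(q)=(1-q^2)\Big[\frac1{\langle x\rangle}-\frac{q}{\langle x\rangle^2}+\frac1{2\langle x\rangle^3}\Big]. \tag{9}$$
For $r_0\ge\rho/2$ this is at most $C/\rho<\epsilon$. By (8), $U\ge-1+\epsilon/4$ within distance $3\rho$ of any deep point, while $q\le-1+2e^{-\rho}$ for $|x|\ge r_0+\rho/2$. Thus $q$ with $r_0=\rho/2$, centred at the reversed point, lies below $U$. Move its centre along the path, and then increase $r_0$ to $5\rho/2$. Sweeping gives $U\ge0$ within $2\rho$ of the end point, and the first claim applies.

Two consequences will be useful. First, $k=0$ is a nucleus for $H>H_{\rm sp}$ (take $t=-2$), so $\mathcal H\le H_{\rm sp}$. Second, for $0<\eta\le1/4$,
$$k\text{ a nucleus at }H\quad\Longrightarrow\quad k'=(1-\eta/\|k\|)_+\,k\ \text{ a nucleus at }H+3\eta. \tag{10}$$
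To see this, let $U$ be a bounded supersolution for $H+3\eta+k'$. Since $|K(k-k')|\le\eta$, (A) shows that $U+K(k-k')+\eta$ is a supersolution for $H+k$. Hence $U\ge1-2\eta\ge0$, and (B) gives $U\ge1$.

The key step is that a bubble which does not reverse its surroundings can be sealed off, at the price of a slightly smaller field.

**(C) Localization.** *Let $0<H\le H_{\rm sp}-\epsilon$ and $\ell\ge C_2/\epsilon^2$, with $C_2$ large. Let $k\ge0$ in $L^2$ be supported in $B(0,r)$. Suppose that a supersolution $U$ for $H+\epsilon+k$ in $B(0,r+8\ell)$ has no reversed point in the shell $r+\ell\le|x|\le r+6\ell$. Then there is a supersolution for $H+k$ on $\mathbb R^3$ that equals $c_-=\Psi_-(H+\epsilon/2)$ for $|x|\ge r+5\ell$.*

We may replace $U$ by a solution below it in $B(0,r+7\ell)$, since large negative constants are subsolutions. By (8) and interior estimates, $U$ and its first two derivatives are then bounded by $C$ in the shell. Also $U\ge\Psi_-(H+\epsilon)-2/\ell>c_-$ there.

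Let $\omega$ be a radial cutoff that rises from $0$ at radius $r+2\ell$ to $1$ at radius $r+3\ell$. In the spirit of Caffarelli's variable-radius convolutions [10], set
$$\tilde U(x)=\min_{|z|\le2\rho}U\big(x+\omega(x)z\big).$$
Each function in the minimum equals $U$ near the support of $k$. Elsewhere the deformation changes $\mathcal F$ by at most $C\rho/\ell\le\epsilon$. Hence $\tilde U$ is a supersolution for $H+k$.

Put $c_0=\Psi_0(H+\epsilon/2)$. As no point of the shell is reversed, (B) with $t=c_0$ gives $c_-<\tilde U<c_0$ for $r+3\ell\le|x|\le r+5\ell$. Let $b$ be a radial function that falls smoothly from $c_0$ at radius $r+4\ell$ to $c_-$ at radius $r+5\ell$, with $|\nabla^2b|\le C/\ell^2$. It is a supersolution for $H$, because $g\ge H+\epsilon/2$ on $[c_-,c_0]$. The required function is $\tilde U$ inside radius $r+4\ell$, $\min(\tilde U,b)$ between the two radii, and $c_-$ outside. This proves (C).

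We use (C) in two ways. If $k$ is not a nucleus at $H+\epsilon$, some bounded supersolution is below $1$ somewhere. By (B) it has no reversed point, so the conclusion of (C) holds. If $k$ is a nucleus at $H$, the conclusion is impossible, so every supersolution for $H+\epsilon+k$ in the ball has a reversed point in the shell.

We now separate the disorder into isolated rare regions and a weak background. Set
$$\epsilon=\delta,\qquad \ell=\Delta^{-1},\qquad R=\Delta^{-4},\qquad P=\sqrt{2s}\le2\Delta^{-1/2}.$$

**(D) Decomposition.** *Let $Z$ be continuous on the torus, or continuous on $\mathbb R^3$ and vanishing at infinity. Suppose that on every ball of radius $R$ we have $|Z-Kk|\le\delta$ for some $k$ with $\|k\|\le P$. Then there are finitely many balls $B_j$, of radius at most $R/4$ and at least $20\ell$ apart, each containing a point where $|Z|>2\delta$. There are also fields $k_j$ supported in $B_j$, with $\|k_j\|\le P+\delta$, such that $\zeta=Z-\sum_jKk_j$ obeys $|\zeta|\le2\delta$ everywhere.*

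Choose a maximal 2-separated set of points with $|Z|>2\delta$. At each of them $|Kk|>\delta$, so the Sobolev $H^2$ norm of $Kk$ on the surrounding unit ball is at least $c\delta$. A ball of radius $R$ therefore contains at most $CP^2/\delta^2\le\Delta^{-2}$ such points.

Start from balls of radius $2$ around these points. Whenever two balls of radii $r_1,r_2$ are closer than $22\ell$, merge them into one of radius at most $r_1+r_2+11\ell$, as in [11]. A ball formed from $n$ points has radius at most $13\ell n$. By induction, no radius ever exceeds $13\ell\Delta^{-2}\le R/8$.

Enlarge the final balls by $\ell$ to obtain the $B_j$. Let $\omega_j$ be a cutoff supported in $B_j$ and equal to one on the unenlarged ball. With the field $k$ that approximates $Z$ on $B_j$, put $k_j=(1-\frac12\nabla^2)(\omega_jKk)$. Then $\|k_j\|\le P(1+C/\ell)\le P+\delta$. On $B_j$ we have $\zeta=(1-\omega_j)Z+\omega_j(Z-Kk)$, which proves (D).

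Call *exterior* the set of points farther than $8\ell$ from all $B_j$. It is path connected, being the complement of small disjoint closed balls.

**(E) Gluing.** *Let $0<H\le H_{\rm sp}-7\delta$, and suppose that no positive part $(k_j)_+$ is a nucleus at $H+7\delta$. Then there is a bounded supersolution for $H+(1-\frac12\nabla^2)Z$ that is at most $\Psi_-(H+7\delta)+4\delta$ in the exterior.*

Indeed, (C) gives a supersolution for each field $H+6\delta+(k_j)_+$. All of them equal the same constant away from their own ball, so they join to a supersolution for $H+6\delta+\sum_j k_j$. Now apply (A) with $\eta=2\delta$.

We can now prove (I). The field $Z=Kh$ has variance $O(\Delta)$, and its increments have variance $O(\Delta|x-x'|)$. The same holds for $K(h1_B)$, for any ball $B$. By standard Gaussian bounds [12], we can fix $C_0\ge6$ so that each such field exceeds $\delta$ in modulus somewhere in a given ball of radius $4R$ with probability at most $\Delta^2$.

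Borell's inequality [12] states that if a set of fields has probability at least $1/2$, then $h$ lies within $L^2$ distance $P$ of it except with probability $e^{-P^2/2\Delta}$. Here this is $1/V$. Apply it to the event $|Kh|\le\delta$ on each of $CV/R^3$ balls of radius $4R$, chosen so that every ball of radius $R$ lies in one of them. The hypothesis of (D) then holds except with probability $C/R^3$.

A point outside the exterior is within distance $R$ of a point where $|Z|>2\delta$. By Markov's inequality, such points fill a fraction at most $\Delta$ of the sample, and $\int Z^4\le V$, except with probability $C\Delta$. Multiplying (1) by $\Psi_H-Z$ and integrating gives $\int\Psi_H^4\le C\int(1+Z^4)$ for $|H|\le1$. So these points contribute at most $C\Delta^{3/4}\le\delta$ to $M$, and it suffices to bound $\Psi_H$ in the exterior.

Let $0<H\le\mathcal H(s)-11\delta$. If some $(k_j)_+$ were a nucleus at $H+7\delta$, then (10) would give a nucleus of norm at most $P$ at $H+10\delta$. This contradicts (2). Hence (E) applies, and the first line of (4) follows because $\Psi_H$ lies below every supersolution.

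For the second line, let $H\ge\mathcal H(s)+22\delta$. By (A), $U=\Psi_H-\zeta+2\delta$ is a supersolution for $H-6\delta$ outside the $B_j$. By (B), it suffices to find one reversed exterior point: then $U\ge\Psi_+(H-7\delta)$ in the whole exterior. If $\mathcal H(s)>H_{\rm sp}-15\delta$, then (8) and (B) with $t=-2$ provide such a point.

Otherwise, take a nucleus $k$ of norm at most $P$ at the field $\mathcal H(s)+\delta$, and apply (D) to $Kk$ on $\mathbb R^3$. By (E), one of its pieces is a nucleus at $\mathcal H(s)+8\delta$. Applying (10) with $\eta=2\delta$, we obtain a nucleus $\hat k$ at $\mathcal H(s)+14\delta$. It is supported in a ball of radius $R/4$, which we centre at the origin, and
$$\tfrac12\|\hat k\|^2\le\tfrac12(P-\delta)_+^2\le s-13\Delta\log(1/\Delta).$$

Choose $cV/R^3$ disjoint balls $B=B(y,3R)$, and put $\zeta_B=K[(h-\hat k(\cdot-y))1_B]$. The events that $|\zeta_B|\le\delta$ on $B$ are independent. Each is the translate by $\hat k$ of a symmetric event of probability at least $1/2$. By the Cameron-Martin formula, its probability is at least $\frac12e^{-\|\hat k\|^2/2\Delta}\ge\frac12\Delta^{-13}/V$. So one of them occurs, except with probability $e^{-c/\Delta}$.

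In that ball, $\Psi_H-\zeta_B+\delta$ is a supersolution for $H-3\delta+\hat k(\cdot-y)$. By (C) it has a reversed point, and by (B) it is at least $1$ on $B(y,2R)$. Hence $U\ge0$ on $B(y,2R)$. The connected set $B(y,R)$ cannot be covered by smaller disjoint closed balls, so it contains an exterior point. This point is reversed by (B), which proves (4).

The bounds (4) imply (3) when $\mathcal H(s)>11\delta$. In the remaining case we use the symmetry $M(-H;h)\le-M(H;-h)$. Together with the second line of (4) for $-h$, it gives $H_c\ge-33\delta$. This completes the proof of (I).

To prove (II), we use a theorem of Liu, Wang, Wei and Wu [13]. Suppose that a $C^1$ nonlinearity has finitely many zeros, all simple, and admits no bounded nonconstant stable solution in one dimension. Then every bounded stable entire solution of the semilinear equation is constant. This applies to $\mathcal F(\Psi)=H$ for $0<H<H_{\rm sp}$, since the two wells have different depths.

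By (I), (III) and (IV), $H_c$ stays in a compact subset of this interval. Take any sequence $\Delta\to0$, with fields near $H_c$ and with exterior points. Around these points $\Psi_H$ is bounded, by (A) and (8). Along a subsequence it converges locally uniformly to a stable entire solution, which must be $\Psi_-$ or $\Psi_+$. If the limit is $\Psi_+$, then (B) with a fixed small $\epsilon$ spreads the positive phase over the whole exterior.

Thus, uniformly for $H$ near $H_c$, $M(H)$ is within $o(1)$ of either $\Psi_-(H)$ or $\Psi_+(H)$. As $M$ is monotone, it jumps from one to the other at $H_c$.

Let us now evaluate the action, starting with the upper bound in (III). Put $\alpha=1/(3\langle x\rangle)$. In $\mathcal F(q+\alpha)$, the term $(3q^2-1)\alpha$ cancels the leading term of (9) and leaves $2\alpha$. Bounding the remaining terms, we find for every real $r_0$
$$\mathcal F(q+\alpha)<\frac{2}{3\langle x\rangle}+\frac{2}{\langle x\rangle^2}\equiv f(x).$$
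The same inequality holds for $-1+\theta\alpha$ with $0\le\theta\le1$.

Take $k=(f-H)_+$. By (8), a supersolution for $H+k$ is at least $\Psi_-(H)>-1$. Sweep first in $\theta$, and then in $r_0$ from $-\infty$ to $+\infty$. This shows that the supersolution is at least $1$. So $k$ is a nucleus, and its action is $\frac12\|k_0\|^2+O(\log(1/H))$.

For the lower bounds we write $\Psi=w-a$. Since $H=a-a^3$, the potential measured from the metastable state is exactly
$$W(w)=\tfrac14w^2(w-2a)^2-\frac{H}{2a}w^2 . \tag{11}$$
Consider the relaxation $\partial_tw=\frac12\nabla^2w-W'(w)+k$, starting from $w=0$. The solution increases with time and has two square-integrable derivatives at each time. It is bounded by $a+\Psi_++Kk$ and converges to a steady state. If $k$ is a nucleus, this limit is at least $2a$ everywhere. Since the energy decreases,
$$E\equiv\int\Big[\tfrac14|\nabla w|^2+\tfrac14w^2(w-2a)^2\Big]\le\int kw+\frac H{2a}\int w^2 . \tag{12}$$

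Let $k$ be a nucleus at small $H$. By the upper bound, we may assume $\|k\|\le CH^{-1/2}$. Following Modica [14], set
$$\Phi(w)=\tfrac12\int_0^{\min(w,2a)}u(2a-u)\,du,\qquad \sigma=\Phi(2a)=\tfrac23a^3 .$$
Define the volume $v$ and radius $r$ of the bubble by $v=\frac{4\pi}3r^3=\int(\Phi/\sigma)^{3/2}$. The radius grows continuously from $0$ to $\infty$. The isoperimetric (sharp Sobolev) inequality gives
$$E\ge\int|\nabla\Phi|\ge4\pi\sigma r^2$$
for a bubble of any shape.

Let $D=\{w>a\}$. Both $(w-2a1_D)^2$ and $1_D-(\Phi/\sigma)^{3/2}$ are pointwise at most $Cw^2(w-2a)^2$. Hence $\|w-2a1_D\|^2\le CE$ and $|D|\le v+CE$.

Let $k^*$ be the symmetric decreasing rearrangement of $k$, and put $\Lambda(r)=\int_{B(0,r)}k^*$. The preceding bounds give
$$\int kw\le2a\Lambda(r)+C\|k\|\sqrt E,\qquad \int w^2\le4a^2v+C\sqrt{vE}+CE .$$
For $r\le2/(3H)$, inserting these in (12) yields
$$(1-CH)E-CH^{-1/2}\sqrt E\le2a\,[\Lambda(r)+Hv].$$
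When $r$ exceeds a large multiple of $H^{-1/2}$, the left side increases with $E$ on $E\ge4\pi\sigma r^2$, so we may insert this lower bound. For smaller $r$ we use only $\Lambda\ge0$. Since $a=1-O(H)$ and $\int_{B(0,r)}k_0=\frac{4\pi}3r^2-Hv$, both cases give
$$\Lambda(r)\ge\int_{B(0,r)}k_0-C\min\big(r^2,H^{-1/2}r\big). \tag{13}$$

Now $k_0$ is the superposition of the indicators of $B(0,r)$, for $0<r<2/(3H)$, with weight $2\,dr/(3r^2)$. Integrating (13) with this weight gives $\int k^*k_0\ge\|k_0\|^2-CH^{-1/2}\log(1/H)$. Since $\frac12\|k\|^2\ge\int k^*k_0-\frac12\|k_0\|^2$, this proves (III).

We turn to (IV). The first positive zero of $W$ is $w_0=2a-\sqrt{2H/a}$, and an elementary integration gives
$$A_0=4\pi\int_0^{w_0}\sqrt W\,dw .$$
The condition $H\ge\sqrt6/9$ is equivalent to $a^2\le2/3$, and also to $w_0\le a$.

Suppose that $\frac12\|k\|^2<A_0$, and run the relaxation with $k^*$ in place of $k$. Then $w$ is radial, $p=-\partial_rw\ge0$, and $-\frac12\nabla^2w+W'(w)\le k^*$. Multiply this inequality by $p/r$ and integrate by parts. As long as the central value $w(0)$ is at most $w_0$, we obtain a bound of Bogomolny type,
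$$\tfrac12\|k\|^2\ge\int\Big[k^*\frac pr-\frac{p^2}{2r^2}\Big]d^3x\ge4\pi\int_0^\infty\Big[\frac{p^2}4+W\Big]dr\ge4\pi\int_0^{w(0)}\sqrt W\,dw . \tag{14}$$
So $w(0)$ never reaches $w_0$. The relaxation therefore converges to a radially nonincreasing steady state $\bar w\le a$. It satisfies $\bar w=K[k^*+N(\bar w)]$, where $N(w)=w-W'(w)$.

To remove the symmetry assumption we use a comparison of Talenti type [15]. Write $f_1\prec f_2$ if the integral of $f_1^*$ over every centred ball is at most that of $f_2^*$. When the larger functions are radially nonincreasing, this order is preserved by sums, by increasing convex maps that fix $0$, and, through Riesz's inequality, by $K$ [15]. For $a^2\le2/3$, the map $N$ is increasing and convex on $[0,a]$.

Iterate $w\mapsto K[k+N(w)]$, starting from $w=0$. The iterates increase, and by induction each obeys $w\prec\bar w$, hence $w\le a$. Their limit is a steady state for $k$ with $\Psi\le0$. Thus $k$ is not a nucleus, and $A\ge A_0$.

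It remains to show that this bound is attained. The instanton of [2] uses dimensional reduction [16]. It is $h_{\rm inst}=-w_b'/r$, where $w_b$ is the even, decaying, positive solution of $\frac12w_b''=W'(w_b)$, and its action is $A_0$. Introduce
$$\tau=mr,\qquad Y=\frac{2aw}{m^2},\qquad\kappa=\frac{m^2}{4a^2},\qquad\gamma=\sqrt{1-\kappa}.$$
The steady-state equation in the field $\lambda h_{\rm inst}$ becomes
$$-\nabla^2Y+G(Y)=\lambda\chi,\qquad G(Y)=Y-3Y^2+2\kappa Y^3, \tag{15}$$
where $\chi=-2\varphi'/\tau$ and $\varphi=1/(1+\gamma\cosh\tau)$. Since $\varphi''=G(\varphi)$, the function $\varphi$ solves (15) for $\lambda=1$, and
$$-\nabla^2\chi+G'(\varphi)\chi=0,\qquad-\tau\chi'=\chi+2G(\varphi).$$

Assume $H\ge4\sqrt5/27$, which is equivalent to $\kappa\le3/5$. Then $G\le1/10$ on $[0,1]$ and $\chi(0)\le1/2$. Moreover $\chi$ decreases, because
$$\coth\tau-\frac1\tau\le\tanh\frac\tau2\le\frac{2\gamma\sinh\tau}{1+\gamma\cosh\tau}.$$

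Suppose that $A(H+\epsilon)>A_0(H)$ for some small $\epsilon>0$. For a suitable $\lambda\in(1,1.01)$, the field $(\lambda h_{\rm inst}-\epsilon/2)_+$ is then not a nucleus at $H+\epsilon$. By (C), with $\epsilon/2$ in place of $\epsilon$, there is a supersolution for $H+\lambda h_{\rm inst}$ that lies below $\Psi_0(H)$ at infinity. Hence the smallest nonnegative solution $Y$ of (15) is stable, radially nonincreasing and exponentially decaying. We derive incompatible bounds on $Y_0=Y(0)$.

First, subtract the equation for $\varphi$ from (15), multiply by $\chi$ and integrate over space. This gives
$$\int\chi\,(Y-\varphi)^2\,[2\kappa(Y+2\varphi)-3]=(\lambda-1)\int\chi^2>0 .$$
The bracket must be positive somewhere, so
$$Y_0>\frac3{2\kappa}-\frac{2}{1+\gamma}>1.27 . \tag{16}$$

Second, $p=-Y'\ge0$ satisfies $-\nabla^2p+G'(Y)p=-\lambda\chi'-2p/\tau^2$. We test stability with $p\,\tau^{-1/2}$, a choice of the type used in [17], and find
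$$\frac74\int_0^\infty\frac{p^2}\tau\,d\tau\le\lambda\int_0^\infty[\chi+2G(\varphi)]\,p\,d\tau .$$
Put $Q=Y_0^2-\frac12Y_0-\frac\kappa2Y_0^3$. Multiplying (15) by $p$ and integrating in $\tau$, we get
$$Y_0Q=\int_0^\infty\Big[\frac{2p^2}\tau-\lambda\chi p\Big]d\tau\le\frac\lambda7\int_0^\infty[\chi+16G(\varphi)]\,p\,d\tau<0.31\,Y_0 . \tag{17}$$

For $1.27\le Y_0\le2$, however, $Q\ge Y_0^2-0.5Y_0-0.3Y_0^3$. This expression is concave on the interval and exceeds $0.36$ at both ends. For $Y_0\ge2$, evaluate (15) at the maximum of $Y$ to get $G(Y_0)\le0.505$. It follows that $Q\ge(Y_0^2-Y_0-0.505)/4>0.37$. Both cases contradict (17).

Therefore $A(H+\epsilon)\le A_0(H)$. Since $A_0$ is continuous and $4\sqrt5/27<1/3$, this completes the proof of (IV).

Our analysis leaves two ranges open. At intermediate fields, (I) determines $H_c$ through the variational problem (2), but we have no closed form for $A$. The numerical finding of [2] that the instanton bubble is unconfined for $H>0.173$ suggests that (6) holds at least down to $\sqrt6/9\approx0.272$, where our lower bound ends. In the largest samples, the law (7) would meet the predicted depinning field $H_{\rm dp}\propto\Delta$ [2] at $\log V\sim\Delta^{-2}$. The error in (3) is too large to resolve this crossover, or the regime studied in [4]. Reaching it would require following the roughening of the wall, which we have treated only as a shift of the external field.

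---

[1] J. P. Sethna *et al.*, Phys. Rev. Lett. **70**, 3347 (1993); A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[2] M. Müller and A. Silva, Phys. Rev. Lett. **96**, 117202 (2006); arXiv:cond-mat/0505048.

[3] S. Sabhapandit, D. Dhar, and P. Shukla, Phys. Rev. Lett. **88**, 197202 (2002).

[4] S. K. Nandi, G. Biroli, and G. Tarjus, Phys. Rev. Lett. **116**, 145701 (2016).

[5] J. Ding, P. Yang, and Z. Zhuang, arXiv:2410.20457.

[6] V. Dotsenko, arXiv:cond-mat/0506633 and cond-mat/0603713.

[7] D. H. Sattinger, *Topics in Stability and Bifurcation Theory*, Lecture Notes in Math. **309** (Springer, 1973).

[8] J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[9] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[10] L. A. Caffarelli, Rev. Mat. Iberoamericana **3**, 139 (1987).

[11] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

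[12] C. Borell, Invent. Math. **30**, 207 (1975); M. Ledoux, *Isoperimetry and Gaussian Analysis*, in Lecture Notes in Math. **1648** (Springer, 1996).

[13] Y. Liu, K. Wang, J. Wei, and K. Wu, arXiv:2312.00998.

[14] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[15] G. Talenti, Ann. Scuola Norm. Sup. Pisa **3**, 697 (1976); A. Alvino, P.-L. Lions, and G. Trombetti, Nonlinear Anal. **13**, 185 (1989); E. H. Lieb and M. Loss, *Analysis* (AMS, 2001), Chap. 3.

[16] G. Parisi and N. Sourlas, Phys. Rev. Lett. **43**, 744 (1979).

[17] X. Cabré and A. Capella, C. R. Math. Acad. Sci. Paris **338**, 769 (2004).
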